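# The essential spectrum of ideal magnetohydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the essential spectrum of the linearized ideal MHD operator for every smooth static equilibrium with positive pressure and density and nonvanishing field inside a conducting wall. No symmetry or integrability of the field is assumed. The essential spectrum is the union of the ballooning spectrum and a wall spectrum of Wiener–Hopf type. The wall never lowers its infimum, but it can fill gaps, in a way that depends on the arithmetic of the field-line twist at the wall. For a tokamak with fixed toroidal mode number, we show that the magnetic axis creates no additional essential spectrum.

## 1. Introduction

Small displacements of a static plasma satisfy $\xi_{tt}=-F\xi$, where $F$ is self-adjoint but not elliptic [2]. The problem of locating $\sigma_{\rm ess}(F)$ motivated much of the theory of singular mixed-order systems. The best previous results known to me are as follows.

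* **One space variable.** Ibrogimov, Langer, Langer and Tretter [12] described the regular and singular parts of the essential spectrum of singular ordinary differential systems. Ibrogimov, Siegl and Tretter [13] extended that theory and proved the stellar conjecture of [12]. These results apply to MHD when the variables separate.
* **Axisymmetry, one toroidal mode number.** The Alfvén and slow continua [9] were identified as essential spectrum in [5, 14, 11]. For a model of the magnetic axis, Descloux and Geymonat conjectured additional bands. Faierman, Mennicken and Möller [8] proved this conjecture; see also [12, Example 7.1].
* **The full operator.** Connor–Hastie–Taylor [3] and Dewar–Glasser [6] derived the ballooning equations along field lines by formal asymptotics. Hameiri [11] used singular sequences to show that ballooning modes belong to $\sigma_{\rm ess}(F)$. For the Euler equations and other advective systems on domains without boundary, related results are due to Vishik [17] and Shvydkoy [16].

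To my knowledge, no formula for $\sigma_{\rm ess}(F)$ has been proved for general equilibria. Theorem 1 gives one. It allows magnetic axes, separatrices, islands, chaotic field lines and closed field lines. In particular, it applies to the recently discovered nonsymmetric equilibria [10, 15] in regions bounded by pressure surfaces where $B\ne0$.

Theorem 2 shows that the natural converse of Hameiri's inclusion is false: ballooning modes need not exhaust the essential spectrum. Theorem 3 treats a fixed toroidal mode number. There I claim novelty only for the treatment of the magnetic axis for the true operator.

## 2. Setting and results

### 2.1 The operator

Let $\Omega$ be a bounded smooth domain in $\mathbb R^3$ or $\mathbb R^2\times(\mathbb R/2\pi\mathbb Z)$, with unit normal $\nu$. Let $\gamma>0$, and let $B,p,\rho$ be real and smooth on $\overline\Omega$. With $J=\operatorname{curl}B$, assume
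$$\operatorname{div}B=0,\qquad J\times B=\nabla p,\qquad B\cdot\nu|_{\partial\Omega}=0,$$
and assume $p>0$, $\rho>0$, $B\ne0$ on $\overline\Omega$. Let $\phi_t$ be the volume-preserving flow of $B$. Put $\partial_B=B\cdot\nabla$ and $L\xi=\partial_B\xi-(\xi\cdot\nabla)B$.

With $Q=L\xi-B\operatorname{div}\xi$, the energy form [2] is
$$W[\xi]=\int_\Omega |Q|^2+\gamma p|\operatorname{div}\xi|^2+\operatorname{Re}\big[(\xi\cdot\nabla p)\operatorname{div}\bar\xi-\bar\xi\cdot(J\times Q)\big]\,dx .$$
Its domain, with the natural norm, is
$$V=\{\xi\in L^2(\Omega;\mathbb C^3):\ \partial_B\xi,\ \operatorname{div}\xi\in L^2,\ \xi\cdot\nu|_{\partial\Omega}=0\}.$$
Completing the square in $\operatorname{div}\xi$ gives
$$W[\xi]=\int_\Omega e_x(\partial_B\xi,\xi)+\frac{|P(\xi)|^2}{|B|^2+\gamma p}\,dx. \tag{1}$$
Here $P(\xi)=B\cdot L\xi-\xi\cdot\nabla p-(|B|^2+\gamma p)\operatorname{div}\xi$ is the total pressure perturbation, and
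$$e_x(\dot\xi,\xi)=|\eta|^2-\operatorname{Re}\bar\xi\cdot(J\times\eta)-\frac{|B\cdot\eta-\xi\cdot\nabla p|^2}{|B|^2+\gamma p},\qquad \eta=\dot\xi-(\xi\cdot\nabla)B .$$
Since $p>0$, uniformly in $x$,
$$c|\dot\xi|^2-C|\xi|^2\le e_x(\dot\xi,\xi)\le C(|\dot\xi|^2+|\xi|^2). \tag{2}$$
Thus $W$ is closed and semibounded in $L^2(\Omega,\rho\,dx)$. We let $F$ be its self-adjoint operator.

### 2.2 Charts and closed field lines

For $x\in\overline\Omega$, choose a transversal $\iota:U\to\overline\Omega$ to $B$ with $\iota(0)=x$. Here $U\subset\mathbb R^2$ is a small disc. If $x\in\partial\Omega$, it is a half-disc in $\mathbb R^2_+=\{z_2\ge0\}$, with $z_2=0$ corresponding to the wall. Set
$$\Phi(t,z)=\phi_t(\iota(z)),\qquad E(t,z)=d\Phi(t,z),\qquad E(t)=E(t,0).$$
The map $\Phi$ is a local diffeomorphism, and $\Delta(z)=|\det E(t,z)|$ does not depend on $t$. We write vectors as $\xi=Eu$, with $u=(u^0,u^\perp)\in\mathbb C\times\mathbb C^2$. In these components $L=\partial_t$ and
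$$\operatorname{div}\xi=\partial_tu^0+\operatorname{div}_zu^\perp+u^\perp\cdot\nabla\log\Delta. \tag{3}$$
For a compactly supported field $u$, let $\Phi_*u$ be its push-forward, summed over all preimages. This is the ballooning transform.

If the line through $x$ is closed, let $h_1$ be the germ of its first return map. It preserves the magnetic flux through the transversal. Define two flow-invariant sets.

* $\mathcal O$ consists of the points for which $h_1$ has finite order $N$. It is open in $\overline\Omega$. Here put $h=h_1^N=\mathrm{id}$.
* $\mathcal R$ consists of the wall points for which $h_1$ fixes all nearby wall points. It is open in $\partial\Omega$. Here put $h=h_1$.

In both cases, the corresponding return time $\tau$ satisfies
$$\Phi(t+\tau(z),z)=\Phi(t,h(z)). \tag{4}$$
Put $T=\tau(0)$ and $S=dh(0)$. Then $Sz=(z_1+sz_2,z_2)$ for some $s$, with $s=0$ on $\mathcal O$.

The two definitions agree on $\mathcal O\cap\partial\Omega$. Indeed, there $h_1$ is increasing and of finite order on the wall, so it fixes the wall. Then $dh_1(0)$ is a shear of finite order, hence the identity. The local diffeomorphism $\sum_{i<N}h_1^i$ is $h_1$-invariant, so $h_1=\mathrm{id}$.

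If nonclosed lines are dense in $\Omega$ and in $\partial\Omega$, both sets are empty.

### 2.3 The model operators

Let $Z=\mathbb R^2$ or $\mathbb R^2_+$. Let $\Pi_Z$ be the orthogonal projection of $L^2(Z;\mathbb C^3)$ onto
$$\mathcal K_Z=\{u:\ \operatorname{div}_zu^\perp=0,\ u^2|_{\partial Z}=0\}.$$
Smooth fields compactly supported in the interior of $Z$ are dense in $\mathcal K_Z$. Call $\xi(t,z)$ *admissible* if $E(t)^{-1}\xi(t,\cdot)\in\mathcal K_Z$. On admissible fields with $\xi,\partial_t\xi\in L^2$, consider
$$a[\xi]=\iint e_{\phi_tx}(\partial_t\xi,\xi)\,dz\,dt,\qquad \|\xi\|^2=\iint\rho(\phi_tx)|\xi|^2\,dz\,dt .$$

In the *aperiodic* model, $t$ ranges over $\mathbb R$. In the *periodic* model, we integrate over one period and require
$$\mathcal T\xi=\xi,\qquad (\mathcal T\xi)(t,z)=\xi(t+T,S^{-1}z).$$
Differentiating (4) shows that $\mathcal T$ preserves admissibility. By (2), each model defines a self-adjoint operator. A change of transversal only changes $z$ linearly.

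* For $x\in\overline\Omega$, the operator $A_x^{\rm bulk}$ has $Z=\mathbb R^2$. It is periodic exactly when $x\in\mathcal O$.
* For $x\in\partial\Omega$, the operator $A_x^{\rm wall}$ has $Z=\mathbb R^2_+$. It is periodic exactly when $x\in\mathcal R$.

Fourier transformation in $z$ decomposes $A_x^{\rm bulk}$ into ordinary differential operators $A_{x,k}$, where $0\ne k\perp B(x)$. Their constraint is $k(t)\cdot\xi(t)=0$, with $k(t)=(d\phi_t(x))^{-\mathsf T}k$.

These are the classical **ballooning operators**. To see this, let $\kappa$ be the field-line curvature and write
$$\xi=X\alpha+YB,\qquad \alpha=B\times k(t)/|B|^2.$$
Invariance of the flux form gives $L\alpha\parallel B$. The identity $\partial_BB=\nabla(p+|B|^2/2)$ then gives $L\alpha=(\alpha\cdot\nabla p/|B|^2-2\kappa\cdot\alpha)B$. Also, $\alpha\cdot\nabla p$ is constant along the line. Substitution yields
$$e=|\alpha|^2|\dot X|^2-2(\alpha\cdot\nabla p)(\kappa\cdot\alpha)|X|^2+\frac{\gamma p|B|^2}{|B|^2+\gamma p}|\dot Y-2(\kappa\cdot\alpha)X|^2-\frac d{dt}\big[(\alpha\cdot\nabla p)\operatorname{Re}X\bar Y\big]. \tag{5}$$

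Approximate eigenfunctions of $A_{x,k}$ can be taken compactly supported or periodic, so they persist under small changes of $k$. We may therefore define
$$\Sigma_{\rm bal}=\overline{\bigcup_{x,k}\sigma(A_{x,k})}=\overline{\bigcup_{x\in\overline\Omega}\sigma(A_x^{\rm bulk})},\qquad \Sigma_{\rm wall}=\overline{\bigcup_{x\in\partial\Omega}\sigma(A_x^{\rm wall})}.$$

### 2.4 Results

**Theorem 1.** *For every equilibrium as in §2.1,*
$$\sigma_{\rm ess}(F)=\Sigma_{\rm bal}\cup\Sigma_{\rm wall},\qquad \inf\sigma_{\rm ess}(F)=\inf\Sigma_{\rm bal}.$$
*In particular, the unstable spectrum $\sigma(F)\cap(-\infty,0)$ consists of isolated eigenvalues of finite multiplicity if and only if every ballooning operator is nonnegative.*

**Theorem 2.** *On $\Omega=\{r_1<r<r_2\}\times(\mathbb R/2\pi\mathbb Z)$, with $r_1>0$, consider the equilibrium*
$$B=r^{-1/4}(\mathbf e_\theta+\mathbf e_3),\qquad p=r^{-1/2},\qquad\rho=r^{-5/2}.$$
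*There are negative numbers $\lambda_0\le\lambda_1\le\dots\to0$, independent of $r_1,r_2$, such that*
$$\Sigma_{\rm bal}=\{\lambda_0,\lambda_1,\dots\}\cup[0,\infty).$$
*If $r_1$ or $r_2$ is irrational, then $\sigma_{\rm ess}(F)=[\lambda_0,\infty)$. If both are rational, then $\sigma_{\rm ess}(F)\cap(-\infty,0)$ is countable.*

For the last result, let the equilibrium be axisymmetric in a solid torus whose closure avoids the symmetry axis. Let $\varphi$ be the toroidal angle and $\psi$ the poloidal flux. Assume nested surfaces around a nondegenerate magnetic axis. Precisely, the cross-section has smooth coordinates $z$, $|z|\le1$, in which $\psi=f(|z|^2)$ with $f'\neq0$.

Let $F_n$ be the restriction of $F$ to toroidal mode number $n$. Let $C_{n,r}$ be the continuum operator on the surface $|z|=r$. It is defined by the form $\int e\,dS/|\nabla\psi|$ on fields of mode $n$ tangent to that surface, in $L^2(\rho\,dS/|\nabla\psi|)$.

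**Theorem 3.** $\displaystyle\sigma_{\rm ess}(F_n)=\overline{\bigcup_{0<r<1}\sigma(C_{n,r})}\subset[0,\infty)$.

Below, $e^\lambda(\xi,v)$ denotes the sesquilinear density of $e-\lambda\rho|\xi|^2$, and $a_\lambda=a-\lambda(\cdot,\cdot)$.

## 3. Regularity along field lines

**Lemma 1.** *The maps $L:D(F)\to V$ and $P:D(F)\to H^1(\Omega)$ are bounded in the graph norm. Consequently, if $\xi_j\rightharpoonup0$ in $D(F)$, then $\xi_j,L\xi_j\rightharpoonup0$ in $V$ and*
$$\sup_{\|v\|_V\le1}\Big|\int_\Omega e^\lambda(\xi_j,v)-((F-\lambda)\xi_j,v)\Big|\to0. \tag{6}$$

*Proof.* We use Nirenberg's difference quotients along the flow. Choose $c$ so that $W_c=W+c(\cdot,\cdot)$ is coercive on $V$, and put $f=(F+c)\xi$.

The pull-back $G_s\xi=(d\phi_s)^{-1}\xi\circ\phi_s$ preserves $V$ and commutes with $L$. It satisfies $\operatorname{div}G_s\xi=(\operatorname{div}\xi)\circ\phi_s$. A change of variables therefore gives
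$$|W_c(G_s\xi,v)-W_c(\xi,G_{-s}v)|\le C|s|\,\|\xi\|_V\|v\|_V .$$
Moreover,
$$|W_c(\xi,G_{-s}v-v)|=|(f,G_{-s}v-v)|\le C|s|\,\|f\|\,\|v\|_V.$$
Hence $\|G_s\xi-\xi\|_V\le C|s|\,\|f\|$, and so $\|L\xi\|_V\le C\|f\|$.

In particular, $\partial_B^2\xi$ and $\partial_B\operatorname{div}\xi=\operatorname{div}L\xi$ are bounded in $L^2$ by $C\|f\|$. Test $W_c(\xi,v)=(f,v)$ with $v\in C_c^\infty(\Omega)$. The term containing $\operatorname{div}v$ is $-\int P(\xi)\operatorname{div}\bar v$. After integrating $\partial_B$ by parts, all other terms are bounded by $C\|f\|\,\|v\|$. Thus $\|\nabla P(\xi)\|\le C\|f\|$.

Finally, Rellich's theorem gives $P(\xi_j)\to0$ in $L^2$, and (6) follows from (1). ∎

## 4. The model spectra are essential

Let $\lambda\in\mathbb R\setminus\sigma_{\rm ess}(F)$, and let $A$ be one of the models at $x$. We prove that $\lambda\notin\sigma(A)$.

**Choice of field lines.** Choose $z_j\to0$ in $U$, on the wall for a wall model and off the wall for a bulk model. We require that the least period of the line through $\iota(z_j)$ tend to $\infty$ in the aperiodic case and to $T$ in the periodic case. Nonclosed lines have period $\infty$. Such a choice is always possible:

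* If the line through $x$ is not closed, any $z_j\to0$ will do.
* If it is closed and the model is aperiodic, then $h_1$ has infinite order. For a wall model, so does its restriction to the wall. Take $z_j$ sufficiently near $0$ with $h_1^{j!}(z_j)\ne z_j$.
* For a periodic bulk model, the map $\sum_{i<N}dh_1(0)^{-i}h_1^i$ linearizes $h_1$. The linear part has determinant one and order $N$, so it is conjugate to a rotation of order $N$. Any $z_j\ne0$ will do.
* For a periodic wall model, take $z_j=0$.

Put $\Phi_j(t,y)=\Phi(t,z_j+\varepsilon_jy)$. Let $\varepsilon_j\to0$ so fast that the following holds on each compact subset of $\mathbb R\times Z$ for large $j$. The map $\Phi_j$ is defined; it is injective in the aperiodic case; and it identifies only points related by iterates of (4) in the periodic case.

**Test fields.** Let $\mathcal D$ consist of the $\zeta\in C_c^\infty(\mathbb R\times\operatorname{int}Z;\mathbb C^3)$ with $\operatorname{div}\zeta^\perp=0$. Put $\zeta^\flat=E\zeta$ in the aperiodic case and $\zeta^\flat=\sum_m\mathcal T^m(E\zeta)$ in the periodic case.

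The fields $\zeta^\flat$ are dense in the form domain. In the periodic case this follows by writing $\xi=\sum_m\mathcal T^m(\theta\xi)$, where
$$\theta\in C_c^\infty(-T,T),\qquad\sum_m\theta(t+mT)=1. \tag{7}$$
Define
$$R_j\zeta=\Phi_*\big(\varepsilon_j^{-1}\zeta(t,(z-z_j)/\varepsilon_j)\big).$$
By (3), $R_j\zeta$ is bounded in $V$. Its support has volume tending to zero, so $R_j\zeta\rightharpoonup0$.

In the variable $y$, the maps $h$ and $\tau$ converge locally in $C^1$ to $S$ and $T$. Hence $\varepsilon_j(R_j\zeta)\circ\Phi_j\to\zeta^\flat$ locally uniformly. Changing variables gives
$$(R_jf,R_j\zeta)\to\Delta(0)(f^\flat,\zeta^\flat),\qquad f,\zeta\in\mathcal D. \tag{8}$$

**Passage to the limit.** Let $G$ be the bounded inverse of $F-\lambda$ on the orthogonal complement of its finite-dimensional kernel, extended by zero on the kernel. Put $v_j=GR_jf$. Then $v_j\rightharpoonup0$ in $D(F)$ and $(F-\lambda)v_j-R_jf\to0$.

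Along a subsequence, $\varepsilon_jv_j\circ\Phi_j$ and its $t$-derivative converge weakly in $L^2_{\rm loc}$ to $v$ and $\partial_tv$. By (3), the $y$-divergence of the transverse components is $O(\varepsilon_j)$ in $L^2_{\rm loc}$. The zero normal trace passes to the limit, as does (4). The injectivity property of $\Phi_j$, lower semicontinuity and (8) give
$$\partial_tv\in L^2,\qquad\|v\|\le\|G\|\,\|f^\flat\|.$$
So $v$ belongs to the form domain of $A$.

Apply (6) to $v_j$ with test field $R_j\zeta$. In the limit,
$$a_\lambda(v,\zeta^\flat)=(f^\flat,\zeta^\flat)\qquad(\zeta\in\mathcal D).$$
Thus $(A-\lambda)v=f^\flat$ is solvable with a uniform bound for a dense set of right-hand sides. Since $A$ is self-adjoint, $\lambda\notin\sigma(A)$. As $\sigma_{\rm ess}(F)$ is closed,
$$\Sigma_{\rm bal}\cup\Sigma_{\rm wall}\subset\sigma_{\rm ess}(F).$$

## 5. Estimates for the models

Fix a real $\lambda\notin\Sigma_{\rm bal}\cup\Sigma_{\rm wall}$. Write
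$$\|w\|_{m,I}^2=\sum_{i\le m}\int_I\!\int_Z|\partial_t^iw|^2,\qquad |w|_*=\|w\|_{0,(-1,1)}.$$
By (2) and the spectral theorem, every model satisfies
$$\|\xi\|_1\le C\sup_{\|v\|_1\le1}|a_\lambda(\xi,v)| \tag{9}$$
on its form domain, with one constant for all models. Here the norms are taken over $\mathbb R$ or over one period.

Let $I=(-\ell,\ell)$ with $\ell\ge2$. Let $\Pi_Z$ act on physical fields as $E(t)\Pi_ZE(t)^{-1}$. For $w\in H^1(I;L^2(Z;\mathbb C^3))$, define the defect
$$\delta_Z(w)=\|(1-\Pi_Z)w\|_{1,I}+\sup\big\{|a_\lambda(w,\Pi_Zv)|:\ v\in H_0^1(I;L^2),\ \|v\|_{1,I}\le1\big\},$$
where $a_\lambda$ is integrated over $I$. For periodic models, assume $\ell\ge2T+2$ and put $I_0=(-T-1,T+1)$. Compositions with $S$ and $h$ act on the variable $z$.

**Lemma 2.** *There is $C_1$, independent of $x$ and $\ell$, such that the following hold with $C=C(x,\ell)$.*

*(a) For an aperiodic model,*
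$$|w|_*\le C_1\ell^{-1}\|w\|_{1,I}+C\delta_Z(w).$$

*(b) For a periodic model,*
$$|w|_*\le C\delta_Z(w)+C\|w(\cdot+T)-w\circ S\|_{1,I_0}.$$

*(c) If $x\in\mathcal R\setminus\mathcal O$ and $Z=\mathbb R^2_+$, there is $r>0$ such that, for $w$ supported in $|z|\le r$,*
$$|w|_*\le2C_1\ell^{-1}\|w\|_{1,I}+C\delta_Z(w)+C\|w(\cdot+T)-w\circ h\|_{1,I_0}.$$

Part (c) is the delicate one. Composition with $h$ need not be close in operator norm to composition with $S$, however small the support.

*Proof.* In (a) and (b) we may replace $w$ by $\Pi_Zw$, at a cost $C\delta_Z(w)$.

(a) Take $\theta\in C_c^\infty(I)$ with $0\le\theta\le1$, $\theta=1$ on $[-1,1]$ and $|\theta'|\le3/\ell$. The coefficients of $e^\lambda$ are uniformly bounded, so
$$|a_\lambda(\theta w,v)-a_\lambda(w,\theta v)|\le C'\ell^{-1}\|w\|_{1,I}\|v\|_1$$
with $C'$ independent of $x$ and $\ell$. Apply (9) to $\theta w$.

(b) Take $\theta$ as in (7) and put $\tilde w=\sum_m\mathcal T^m(\theta w)$. On $I_0$,
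$$\tilde w-w=\sum_m\theta(t+mT)(\mathcal T^mw-w).$$
Telescoping gives $\|\tilde w-w\|_{1,I_0}\le C\|\mathcal Tw-w\|_{1,I_0}$. For periodic $v$, the form $a_\lambda(\tilde w,v)$ over one period equals $a_\lambda(\tilde w,\theta v)$ over $I$. Apply (9) to $\tilde w$.

(c) We split $w$ into a boundary layer, on which $h$ can be linearized, and a remainder that satisfies the bulk estimate.

*Step 1: the splitting.* Extend half-plane functions by zero. Let $1_+$ be the indicator of the half-plane, and write $\Pi=\Pi_{\mathbb R^2}$, $\Pi_+=\Pi_{\mathbb R^2_+}$. Take the Fourier transform in $z_1$ and make the unitary substitution $y=|k_1|z_2$. These three operators then depend only on $\pm=\operatorname{sign}k_1$. Composition with $S$ becomes multiplication by $e^{\pm isy}$.

On $L^2(\mathbb R_y;\mathbb C^3)$, the operator $K=\Pi1_+-\Pi_+$ has rank at most one. Indeed, it annihilates functions supported in $y<0$, the range of $\Pi_+$, and the gradients $(0,\pm iq,q')$ with $q\in H^1_0(\mathbb R_+)$. Together these span a subspace of codimension one.

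We use the existence of quasicentral approximate units [1, §1] in the following form. Suppose finite-rank projections increase strongly to $1$. Given $\varepsilon>0$, finitely many bounded operators $X_i$ and finitely many compact operators $K_i$, some convex combination $\Theta$ of the projections satisfies
$$\|[\Theta,X_i]\|<\varepsilon,\qquad\|K_i(1-\Theta)\|<\varepsilon.$$
Apply this on scalar $L^2(\mathbb R_+)$, using projections with ranges in $C_c^\infty(0,\infty)$. Take for $X_i$ the entries of $\Pi_+$ and the multipliers $e^{\pm isy}$. Take for $K_i$ the entries of $K$.

Regard $\Theta$ as an operator in $z$, and put $\Theta'=1_+-\Theta$. Both are self-adjoint contractions. Up to errors $O(\varepsilon)$ in norm, $\Theta$ commutes with $\Pi_+$ and with composition with $S$, and
$$\Pi\Theta'=\Theta'\Pi_++O(\varepsilon),\qquad\Theta'\Pi=\Pi_+\Theta'+O(\varepsilon).$$
Since $\Theta$ is scalar and acts only in $z$, it commutes exactly with $\partial_t$, $E(t)$ and the coefficients of $a_\lambda$. Therefore
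$$\delta_{\mathbb R^2}(\Theta'w)+\delta_Z(\Theta w)\le C\delta_Z(w)+C\varepsilon\|w\|_{1,I}. \tag{10}$$

*Step 2: linearizing $h$.* For $v=\Theta g$ we have $\|z_2\nabla v\|\le C_\Theta\|g\|$, because $z_2\partial_1$ and $z_2\partial_2$ become $\pm iy$ and $y\partial_y$.

The map $h^{-1}-S^{-1}$ vanishes on the wall and has zero derivative at $0$. On $|z|\le r$ it is therefore $O(rz_2)$, with derivative $O(r)$. For small $r$, the convex combinations of $h^{-1}$ and $S^{-1}$ are embeddings with Jacobian at least $1/2$ and second component at least $z_2/2$. Integrating along this family gives
$$\big\||\det dh^{-1}|\,v\circ h^{-1}-v\circ S^{-1}\big\|_{L^2(|z|\le r)}\le Cr(\|v\|+\|z_2\nabla v\|).$$
By duality, $\|\Theta(w\circ h-w\circ S)\|_{1,I}\le C_\Theta r\|w\|_{1,I}$. Consequently,
$$\|\Theta w(\cdot+T)-(\Theta w)\circ S\|_{1,I_0}\le\|w(\cdot+T)-w\circ h\|_{1,I_0}+(\varepsilon+C_\Theta r)\|w\|_{1,I}. \tag{11}$$

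*Step 3.* Since $x\notin\mathcal O$, the bulk model is aperiodic. Apply (a) to $\Theta'w$ and (b) to $\Theta w$, and add, using (10) and (11). Choose first $\varepsilon$ and then $r$ so that the extra errors total at most $C_1\ell^{-1}\|w\|_{1,I}$. ∎

## 6. Completion of the proof of Theorem 1

Keep $\lambda\notin\Sigma_{\rm bal}\cup\Sigma_{\rm wall}$, and suppose that $\lambda\in\sigma_{\rm ess}(F)$. Take $\xi_j\rightharpoonup0$ with $\|\xi_j\|=1$ and $(F-\lambda)\xi_j\to0$. By Lemma 1,
$$\sup_{\|v\|_V\le1}\Big|\int_\Omega e^\lambda(\xi_j,v)\Big|\to0. \tag{12}$$

**Lemma 3.** *Fix a chart at $x$ and an interval $I$. Let $Z$ be the plane if $x\in\Omega$ and the half-plane if $x\in\partial\Omega$. Let $\chi(z)$ be real, smooth and supported in $|z|\le r$, with $r$ small. Then $w_j=\chi\,\xi_j\circ\Phi$ satisfies*
$$\limsup_j\delta_Z(w_j)\le Cr\limsup_j\|w_j\|_{1,I},$$
*where $C$ does not depend on $\chi$ or $r$.*

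*Proof.* Let $u_j=E(t,z)^{-1}\xi_j\circ\Phi$, and let $f_j$ be either $\chi u_j$ or $\chi\partial_tu_j$. By Lemma 1, $f_j\rightharpoonup0$ in $H^1(I;L^2)$. By (3), $\operatorname{div}_zf_j^\perp$ is bounded in $L^2$. The normal trace vanishes.

We claim that $(1-\Pi_Z)f_j\to0$ in $L^2(I\times Z)$. On the plane, its Fourier transform has modulus $|k\cdot\hat f_j^\perp|/|k|$. The part $|k|>M$ has norm $O(1/M)$. The part $|k|\le M$ tends to zero by compactness, since the supports are fixed and $\partial_tf_j$ is bounded. The half-plane reduces to the plane by reflecting $f^2$ oddly and the other components evenly.

Thus $(1-\Pi_Z)\chi u_j\to0$ in $H^1(I;L^2)$. Since $E(t,z)-E(t)=O(r)$ in $C^1(I)$, the first term of $\delta_Z(w_j)$ obeys the stated bound.

Now let $v\in H^1_0(I;\mathcal K_Z)$. By (3), $\Phi_*(\chi v/\Delta)$ belongs to $V$, with norm at most $C_\chi\|v\|_{1,I}$. Since $\chi$ and $\Delta$ do not depend on $t$,
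$$\int_\Omega e^\lambda\big(\xi_j,\Phi_*(\chi v/\Delta)\big)=\iint e^\lambda_{\Phi(t,z)}\big(w_j,E(t,z)v\big)=a_\lambda(w_j,E(t)v)+O(r)\|w_j\|_{1,I}\|v\|_{1,I}.$$
By (12), the left side tends to zero uniformly for $\|v\|_{1,I}\le1$. ∎

**Selecting one field line.** Pass to a subsequence such that $|\xi_j|^2dx$ converges weakly to a measure $\mu\ne0$ on $\overline\Omega$. Choose $x_0\in\operatorname{supp}\mu$ in the first of the following sets that meets $\operatorname{supp}\mu$:
$$\mathcal O,\qquad\Omega,\qquad\mathcal R,\qquad\partial\Omega. \tag{13}$$
Take a small chart at $x_0$ and a real $\chi_0\in C_c^\infty(U)$ with $\chi_0(0)\ne0$. Along a subsequence,
$$\Big(\int_{-1}^1|\xi_j\circ\Phi|^2dt\Big)dz\rightharpoonup m,\qquad\int\chi_0^2\,dm>0 .$$

The flow preserves volume, so for $g\ge0$,
$$\int_i^{i+1}\!\!\int\chi_0^2\,g\circ\Phi\,dz\,dt\le C\int_\Omega g$$
uniformly in $i$. Together with Lemma 1, this gives $C_0$, independent of $\ell$, such that
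$$\limsup_j\|\chi_0\,\xi_j\circ\Phi\|_{2,I}^2\le C_0\ell\int\chi_0^2\,dm. \tag{14}$$
Fix $\ell\ge2$ so large that
$$2C_1\sqrt{C_0/\ell}<1. \tag{15}$$
In the first and third cases of (13), also require $\ell\ge2T(x_0)+4$. Pass to a further subsequence so that the measures $\big(\sum_{i\le2}\int_I|\partial_t^i(\xi_j\circ\Phi)|^2dt\big)dz$ converge too.

Write $\chi_0^2=\sum_i\chi_i^2$, where the $\chi_i$ are smooth with arbitrarily small supports. At least one $\chi_i$ has $\int\chi_i^2dm>0$ and satisfies (14) in place of $\chi_0$. Let the mesh tend to zero. Along a subsequence, the supports of these cutoffs shrink to a point $z_*\in\operatorname{supp}m$.

The field line through $x=\iota(z_*)$ meets $\operatorname{supp}\mu$, since otherwise $m$ would vanish near $z_*$. Recentre the chart at $z_*$ and normalize the cutoffs. For every small $r$ we obtain $\chi$, supported in $|z|\le r$, such that $w_j=\chi\,\xi_j\circ\Phi$ satisfies
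$$\lim_j|w_j|_*=1,\qquad\lim_j\|w_j\|_{2,I}\le\sqrt{C_0\ell},\qquad\limsup_j\delta_Z(w_j)\le Cr. \tag{16}$$
Here $x$, $\ell$ and $C$ do not depend on $r$.

**Case 1: $x_0\in\mathcal O$.** Since the chart is small, $x\in\mathcal O$ and $T(x)\le T(x_0)+1$. By (4), $w_j(t+\tau(z),z)=w_j(t,z)$. Hence
$$\|w_j(\cdot+T)-w_j\|_{1,I_0}\le Cr\|w_j\|_{2,I}.$$
Lemma 2(b) and (16) give $1\le Cr$, which is false for small $r$.

**Case 2: $x_0\in\Omega$, and $\operatorname{supp}\mu$ misses $\mathcal O$.** By invariance, $x\in\Omega\setminus\mathcal O$. Lemma 2(a) gives $1\le C_1\sqrt{C_0/\ell}+Cr$. This contradicts (15) for small $r$.

**Case 3: $x_0\in\mathcal R$, and $\operatorname{supp}\mu\subset\partial\Omega\setminus\mathcal O$.** Then $x\in\mathcal R\setminus\mathcal O$ and $T(x)\le T(x_0)+1$. We have $\xi_j\to0$ in $L^2_{\rm loc}(\Omega)$. Since $\partial_B^2\xi_j$ is bounded, interpolation gives $\partial_B\xi_j\to0$ in $L^2_{\rm loc}(\Omega)$. By (4),
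$$w_j(t+\tau(z),z)-w_j(t,h(z))=\big(\chi(z)-\chi(h(z))\big)\,\xi_j(\Phi(t,h(z))).$$
The first factor on the right vanishes on the wall, so the right side tends to zero in $\|\cdot\|_{1,I_0}$. Thus
$$\limsup_j\|w_j(\cdot+T)-w_j\circ h\|_{1,I_0}\le Cr.$$
Lemma 2(c) gives $1\le2C_1\sqrt{C_0/\ell}+Cr$, again contradicting (15).

**Case 4: $\operatorname{supp}\mu\subset\partial\Omega\setminus\mathcal R$.** Then $x\in\partial\Omega\setminus\mathcal R$. Lemma 2(a) for the wall model gives the contradiction of Case 2.

This proves $\sigma_{\rm ess}(F)=\Sigma_{\rm bal}\cup\Sigma_{\rm wall}$.

**The infimum.** Extension by zero maps admissible half-plane fields to admissible plane fields. If the two models at $x$ are both periodic or both aperiodic, it preserves the Rayleigh quotient.

Otherwise $x\in\mathcal R\setminus\mathcal O$. Multiply the extended field by a cutoff in $t$ with bounded derivative, equal to $1$ on $N$ periods and supported in $N+2$ periods. Its bulk Rayleigh quotient tends to the wall quotient as $N\to\infty$. So $\inf\sigma(A_x^{\rm wall})\ge\inf\sigma(A_x^{\rm bulk})$ in every case. ∎

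## 7. Proof of Theorem 2

The equilibrium equation $p'+B_3B_3'+(B_\theta/r)(rB_\theta)'=0$ holds because $-\frac12-\frac14+\frac34=0$. Along field lines $dx_3/d\theta=r$. The lines at radius $r$ are therefore closed exactly when $r$ is rational. Hence $\mathcal O=\emptyset$, and $\mathcal R$ is the union of the walls of rational radius.

Under $x\mapsto cx$, both $e$ and $\rho$ scale by $c^{-5/2}$. We may therefore compute every model at $r=1$, retaining its periodic or aperiodic type.

**The ballooning spectrum.** For $k=\mathbf e_r$, the form (5) is a positive constant combination of $|\dot X|^2$ and $|\dot Y|^2$. The spectrum is $[0,\infty)$.

Up to scaling and a shift in $t$, every other $k$ has the form
$$k(t)=k_0+\frac t{\sqrt2}\mathbf e_r,\qquad k_0=\frac{\mathbf e_\theta-\mathbf e_3}{\sqrt2}.$$
Since $\kappa=\nabla p=-\mathbf e_r/2$, the form (5) and the squared norm become
$$\int\Big(\frac12+\frac{t^2}4\Big)|\dot X|^2-\frac14|X|^2+\frac{2\gamma}{2+\gamma}\Big|\dot Y-\frac X{\sqrt2}\Big|^2dt,\qquad\int\Big(\frac12+\frac{t^2}4\Big)|X|^2+2|Y|^2dt .$$
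Call this operator $A$. The term $-\frac14\int|X|^2$ is relatively form-compact, and the rest is nonnegative. So the negative spectrum of $A$ is discrete.

Take $X=\operatorname{sign}(t)|t|^{-1/2}f(\log|t|)$ with real $f\in C_c^\infty$. Take $Y=2^{-1/2}\int_{-\infty}^tX$, which has compact support because $X$ is odd. The form equals
$$\int\tfrac12f'^2-\tfrac38f^2+e^{-2s}\big(f'-\tfrac12f\big)^2\,ds .$$
This is negative for slowly varying $f$ supported far to the right. Disjoint supports give infinitely many negative eigenvalues $\lambda_i$. This proves the formula for $\Sigma_{\rm bal}$. The $\lambda_i$ are the Suydam eigenvalues; compare [7].

**The wall operator.** Use components in the moving frame consisting of $k_0$, the inward normal and $B/|B|$. The coefficients of $e$ are then constant. With $\beta=\pm2^{-1/2}$, the constraint is
$$\partial_{z_1}(\xi_1-\beta t\xi_2)+\partial_{z_2}\xi_2=0.$$
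Put $y_1=z_1+\beta tz_2$ and $y_2=z_2$. The constraint becomes $\partial_{y_1}\xi_1+\partial_{y_2}\xi_2=0$, and $\partial_t$ becomes $\partial_t+\beta y_2\partial_{y_1}$. The condition $\mathcal T\xi=\xi$ becomes ordinary $T$-periodicity.

Take Fourier transforms in $(t,y_1)$, with dual variables $(\omega,k_1)$. By complex conjugation it suffices to consider $k_1>0$. Set $c=\omega/\beta$ and $y=k_1y_2+c$. The fibre operator $H_c$ has form $\int M(y)[\xi(y)]\,dy$, where $M(y)$ is $e$ with the derivative of the components replaced by $i\beta y$. Its form domain is
$$\{\xi:\ (1+|y|)\xi\in L^2(\mathbb R),\quad i\xi_1+\xi_2'=0\text{ on }\mathbb R,\quad\xi=0\text{ for }y<c\}.$$
By (2), $M(y)\ge c_0y^2-C$ with $c_0>0$. Dropping the support condition gives an operator $H_{-\infty}$, which is unitarily equivalent to $A$ by Fourier transformation in $y$.

Let $\nu_i(c)$ be the min–max values of $H_c$. They are nondecreasing in $c$ and satisfy $\nu_i(c)\ge\lambda_i$. Translating to a fixed half-line shows that $H_c$ is norm-resolvent continuous in $c$. Compactly supported fields form a core for the form of $H_{-\infty}$, so $\nu_0(c)\to\lambda_0$ as $c\to-\infty$. The lower bound on $M$ gives $\nu_0(c)\to\infty$ as $c\to+\infty$.

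At an irrational wall, $c$ ranges over $\mathbb R$. The intermediate value theorem gives $\sigma(A_x^{\rm wall})=[\lambda_0,\infty)$.

At a rational wall, $c$ ranges over the lattice $(2\pi/\beta T)\mathbb Z$. For each $\varepsilon>0$, the wall spectrum below $-\varepsilon$ lies in the closure of finitely many monotone sequences $\nu_i(c)$. It is therefore countable.

All points of one wall are equivalent by symmetry, so Theorem 1 completes the proof. ∎

Sensitivity to the edge safety factor is familiar from the formal theory of free-boundary edge modes [4]. Here it occurs in the essential spectrum itself, at a rigid wall.

## 8. Proof of Theorem 3

Write fields of mode $n$ as
$$\xi=e^{in\varphi}\big(u^0(z)\partial_\varphi+u^\perp(z)\cdot\partial_z\big),$$
and let $(r,\vartheta)$ be polar coordinates for $z$. The poloidal part of $B$ is a smooth nowhere-vanishing multiple of $\partial_\vartheta=z_1\partial_2-z_2\partial_1$. Hence the $V$-norm is equivalent to
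$$\|u\|+\|\partial_\vartheta u\|+\|\operatorname{div}u^\perp\|.$$
Also,
$$b(u,v):=\int_\Omega e^\lambda=\int_{|z|<1}N(z)\big[(\partial_\vartheta u,u),(\partial_\vartheta v,v)\big]\,dz,$$
where $N$ is smooth on the closed disc and uniformly positive in the derivative variables.

Call $u$ *tangential* if $u^\perp\cdot(\cos\vartheta,\sin\vartheta)=0$. The operator $C_{n,r}-\lambda$ is defined by $\oint N(re^{i\vartheta})[\cdot,\cdot]\,d\vartheta$ on tangential fields. This definition extends, with norm-resolvent continuity, to $0\le r\le1$. Thus
$$\Sigma_n=\bigcup_{0\le r\le1}\sigma(C_{n,r})$$
is the closed set in the theorem. For $k=\nabla\psi$ we have $\alpha\cdot\nabla p=0$, so (5) gives $\Sigma_n\subset[0,\infty)$.

We use two facts on each annulus $\mathcal A=\{r_0<|z|<1\}$, $r_0>0$.

1. A tangential field $v$ supported in $\overline{\mathcal A}$, with $v,\partial_\vartheta v\in L^2$, belongs to $V$, and $\|v\|_V\le C(\|v\|+\|\partial_\vartheta v\|)$. Indeed, its divergence involves no radial derivative.
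2. If $u_j\rightharpoonup0$ in $D(F_n)$, the radial components satisfy $u_j^r,\partial_\vartheta u_j^r\to0$ in $L^2(\mathcal A)$. Indeed, Lemma 1 bounds $\partial_\vartheta^2u_j$ and $\partial_\vartheta\operatorname{div}u_j^\perp$. The identity $\partial_r(ru^r)=r\operatorname{div}u^\perp-\partial_\vartheta u^\vartheta$ then bounds both functions in $H^1(\mathcal A)$.

**The inclusion $\Sigma_n\subset\sigma_{\rm ess}(F_n)$.** The operator $C_{n,r_*}$, $0<r_*<1$, has compact resolvent. Let $u(\vartheta)$ be an eigenfunction with eigenvalue $\lambda$. Put
$$f_j=j^{1/2}g(j(r-r_*))\,u(\vartheta),\qquad 0\ne g\in C_c^\infty(\mathbb R).$$
These fields are weakly null in $V$, and their $L^2$ norms are bounded below.

If $\lambda\notin\sigma_{\rm ess}(F_n)$, define $v_j=Gf_j$ as in §4. Then (6) gives $b(v_j,f_j)=\|f_j\|^2+o(1)$. By fact 2, we may replace $v_j$ by its tangential part. The eigenvalue equation and continuity of $N$ then give $b(v_j,f_j)\to0$, a contradiction.

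**The reverse inclusion.** Suppose $\lambda\notin\Sigma_n$ has a singular sequence $u_j$. On tangential fields in $\mathcal A$, the form $b$ is a direct integral of uniformly invertible forms. Facts 1 and 2 and (6) therefore imply $u_j,\partial_\vartheta u_j\to0$ in $L^2(\mathcal A)$ for every $r_0>0$. So the sequence concentrates at the axis.

Let $\chi$ be a radial cutoff in the open disc, equal to $1$ near $0$. Put $w_j=\chi u_j$, and let $b_0$ be the form on $\mathbb R^2$ with constant coefficients $N(0)$. For $v\in\mathcal K_{\mathbb R^2}$ with $\|v\|+\|\partial_\vartheta v\|\le1$, the field $\chi v$ is bounded in $V$. Concentration and (6) give, uniformly in such $v$,
$$b_0(w_j,v)=b(u_j,\chi v)+o(1)=o(1).$$

Let $\mathcal L$ be the Lie derivative along $\partial_\vartheta$. It differs from $\partial_\vartheta$ by a constant matrix, commutes with $\Pi=\Pi_{\mathbb R^2}$, and satisfies $\operatorname{div}\mathcal Lw^\perp=\partial_\vartheta\operatorname{div}w^\perp$. The Fourier argument of Lemma 3, applied to $w_j$ and $\mathcal Lw_j$, shows that $(1-\Pi)w_j$ and its $\vartheta$-derivative tend to zero. Hence $\Pi w_j$ is an approximate null sequence for $b_0$ on $\mathcal K_{\mathbb R^2}$, with norms bounded below.

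Fourier transformation commutes with $\partial_\vartheta$ and turns the constraint into $k\cdot\hat u^\perp(k)=0$. This says exactly that $\hat u$ is tangential. So $b_0$ on $\mathcal K_{\mathbb R^2}$ is a direct integral, over $|k|$, of copies of the form of $C_{n,0}-\lambda$. That form is invertible because $\lambda\notin\Sigma_n$. This contradiction completes the proof. ∎

Thus the extra bands of the Descloux–Geymonat model have no counterpart at a nondegenerate magnetic axis of the true operator.
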